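\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{\it Remark}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} \ }
\def\qed{\hfill $\square$}
\def\Res{\mathop{\rm Res}}
\def\dz{\frac{{\rm d}z}{z}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\HH{{\cal H}_{L,N}}
\def\bu{{\boldsymbol u}}

\title{Reducible monodromy, moment determinant and hypergeometric integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the solutions with reducible monodromy of Tsuda's Hamiltonian system $\HH$, which contains the sixth Painlev\'e equation, the Garnier systems and the Fuji--Suzuki--Tsuda systems. For arbitrary parameters, a monodromy datum belongs to a solution if and only if its invariant subspaces satisfy an explicit inequality, and every reducible solution is a ratio of bordered moment determinants. For non-resonant exponents we list all solutions whose monodromy has two composition factors, both rigid. They form projective spaces of dimension $N(L-1)$ and are given by iterated hypergeometric integrals. In particular, a theorem of Mano and Tsuda is extended from the positive multiples of $L-1$ to all integers, and its denominators are shown not to vanish identically for any nonzero cycle.
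\end{abstract}

\tableofcontents

\section*{Introduction}

Fix integers $L\ge2$, $N\ge1$ and complex constants $e_k,\kappa_k$ $(0\le k\le L-1)$, $\theta_i$ $(0\le i\le N)$ with $\sum_k\kappa_k=\sum_i\theta_i$. The system $\HH$ of Tsuda \cite{tsu14} is
\[
\frac{\partial q_k^{(i)}}{\partial x_j}=\frac{\partial H_j}{\partial p_k^{(i)}},\qquad
\frac{\partial p_k^{(i)}}{\partial x_j}=-\frac{\partial H_j}{\partial q_k^{(i)}}
\qquad(1\le i,j\le N,\ 1\le k\le L-1),
\]
where
\begin{align*}
x_iH_i&=\sum_{k=0}^{L-1}e_kq_k^{(i)}p_k^{(i)}
+\sum_{j=0}^N\sum_{0\le k<l\le L-1}q_k^{(i)}p_k^{(j)}q_l^{(j)}p_l^{(i)}\\
&\quad+\sum_{0\le j\le N,\ j\ne i}\frac{x_j}{x_i-x_j}\sum_{k,l=0}^{L-1}q_k^{(i)}p_k^{(j)}q_l^{(j)}p_l^{(i)}.
\end{align*}
Here $x_0=q_k^{(0)}=q_0^{(i)}=1$, and $p_k^{(0)}$, $p_0^{(i)}$ are determined by $\sum_{i=0}^Nq_k^{(i)}p_k^{(i)}=\kappa_k$ and $\sum_{k=0}^{L-1}q_k^{(i)}p_k^{(i)}=\theta_i$. The system describes the isomonodromic deformations of a Fuchsian system of rank $L$ with poles at $0$, $\infty$ and $u_i=1/x_i$, whose residues at the $u_i$ have rank at most one. Put
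\[
m=\kappa_0-\sum_{i=1}^N\theta_i .
\]
For $m=0$, hypergeometric solutions were found by Suzuki \cite{suz10} when $N=1$ and by Tsuda \cite{tsu12} in general. Mano and Tsuda transformed them by means of Hermite--Pad\'e approximation and obtained the following result \cite[Sect.~5.5]{mt17}.

\begin{thm}[Mano--Tsuda]\label{thm:mt}
If $m=n(L-1)$ for a positive integer $n$, then $\HH$ has solutions given by ratios of block-Toeplitz determinants of hypergeometric functions. These determinants are iterated Euler integrals.
\end{thm}

Their construction assumes that the exponents at $0$, and those at $\infty$, have no integer differences. It also assumes that the determinants in the denominators do not vanish. The solutions obtained have reducible monodromy. However, the monodromy can be reducible for every integer $m$, and on many other hyperplanes of the parameter space as well.

The purpose of this paper is to find all solutions with reducible monodromy, to write them as determinants, and to decide exactly when the construction breaks down.

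In Sect.~\ref{sect:max} we compute the generic number of sections of a bundle along an isomonodromic deformation with residues of rank at most one (Theorem~\ref{thm:max}). In Sect.~\ref{sect:ham} we deduce a necessary and sufficient condition for a monodromy datum to belong to a solution of $\HH$ (Theorem~\ref{thm:exist}). In Sect.~\ref{sect:det} we express every reducible solution by determinants whose entries pair an invariant subsystem with its quotient (Theorem~\ref{thm:det}). These three sections place no restriction on the constants.

Sect.~\ref{sect:int} concerns non-resonant exponents, for which the entries are integrals over twisted cycles. We list the cases in which the subsystem and the quotient are irreducible and rigid, and find the exact set of hyperplanes that carry such solutions (Theorem~\ref{thm:list}). For $L\ge3$ and $N\ge2$ these hyperplanes lie in $L^2(N+1)$ parallel families, one of which contains those of Theorem~\ref{thm:mt}. For that family we give closed formulae, valid for every $m\in\ZZ$ and every nonzero cycle (Theorem~\ref{thm:main}). An example shows that some non-resonance hypothesis is necessary for these closed formulae (Remark~\ref{rem:res}).

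\section{From residues of rank one to a maximum formula}\label{sect:max}

In this section we prove the result on vector bundles from which all our non-vanishing statements follow.

\subsection{Isomonodromic families}

Let $u_0,\ldots,u_N\in{\mathbb C}^*$ be distinct and put $S=\{0,\infty,u_0,\ldots,u_N\}$. By a {\it connection} we mean a holomorphic vector bundle $E$ on $\PP^1$ with a logarithmic connection $\nabla$ whose poles lie in $S$. Locally $\nabla={\rm d}-A\,{\rm d}z$. The eigenvalues of the residues of $A\,{\rm d}z$ are the {\it exponents}, and their sum is $\deg E$. The residue at $u_i$ is denoted by $A_i$. The $\nabla$-invariant subbundles of $E$ correspond bijectively to the subrepresentations of its monodromy. We write $h^j=\dim H^j$ and $\chi=h^0-h^1=\deg+{\rm rank}$.

Let $\bu=(u_0,\ldots,u_N)$ move in a small polydisc $U$. Keep the connection fixed outside small discs around the $u_i$, translate it together with $u_i$ inside them, and glue by parallel transport. This gives the {\it isomonodromic family} of $E$, a bundle on $\PP^1\times U$ with a flat logarithmic connection; cf.\ \cite{mal83}. Near $z=u_i$ it has a frame in which $\nabla={\rm d}-A(t)\,{\rm d}t$ with $t=z-u_i$. Near $0$ and $\infty$ it has frames in which $\nabla$ does not involve $\bu$. Invariant subbundles, and data attached to the points of $S$, extend to the family by being constant in these frames.

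We write $\nabla_z$ and $\nabla_i$ for the derivatives along $\partial/\partial z$ and $\partial/\partial u_i$. A property holds for {\it generic} $\bu$ if it holds outside a proper analytic subset of $U$.

\begin{lemma}\label{lem:mod}
Let $A_i=bc$ with a vector $b$ and a nonzero covector $c$. The sections $s$ with $c(s(u_i))=0$ form a connection $E^{(i)}$ of degree $\deg E-1$, whose residue at $u_i$ has rank at most one.
\end{lemma}

\pf
Take a frame in which $c=(1,0,\ldots,0)$, so that only the first column of $A$ has a pole. Multiplying the first frame vector by $t=z-u_i$ gives a frame of $E^{(i)}$. The off-diagonal entries of the first column are multiplied by $t$, those of the first row are divided by $t$, and $1/t$ is subtracted from the corner. Now only the first row has a pole, and this pole is simple.
\qed

\subsection{The maximum formula}

\begin{thm}\label{thm:max}
Suppose that $A_0,\ldots,A_N$ have rank at most one. Then, for generic $\bu$,
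\[
h^0(E)=\max_F\chi(F),
\]
where $F$ runs over the invariant subbundles of $E$, including $0$ and $E$.
\end{thm}

\pf
We have $h^0(E)\ge h^0(F)\ge\chi(F)$ for every $\bu$, and $h^0(E)$ exceeds its minimum only on a proper analytic subset. We may therefore shrink $U$ so that $h^0(E)$ is constant, and it suffices to find one $F$ with $h^0(E)=\chi(F)$. Let ${\cal V}$ be the space of holomorphic sections of $E$ over $\PP^1\times U$. By Grauert's theorem, every section over a fibre extends to an element of ${\cal V}$.

\medskip\noindent\underline{(i) Reduction}\quad
Fix a small ball $W\subset\PP^1\times U$ away from the poles. In a horizontal frame, sections over $W$ are functions with values in a fixed vector space. The values of all $s\in{\cal V}$ span a subspace, which is monodromy invariant by analytic continuation. Let $F$ be the corresponding subbundle. Then $h^0(F)=h^0(E)$, and the residues of $F$ at the $u_i$ have rank at most one. We shall prove $h^1(F)=0$, and so we replace $E$ by $F$.

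Suppose that for some $i$ we have $A_i=bc\ne0$ and $c(s)=0$ along $z=u_i$ for all $s\in{\cal V}$. Then we replace $E$ by $E^{(i)}$. This preserves ${\cal V}$ and increases $h^1$ by one, so it is enough to prove $h^1=0$ for the new bundle.

Such a replacement can be made only finitely often. Indeed, apply products of the operators $(z-u_i)\nabla_z$ and $(z-u_i)\nabla_j$ to the elements of ${\cal V}$. Near $z=u_i$ the resulting sections belong to every modified bundle. They span $E$ at the points of $W$, so some of them have a nonzero top exterior product. The order of vanishing of this product along $z=u_i$ bounds the number of replacements at $u_i$.

We may thus assume the following: whenever $A_i=bc\neq0$, some $s\in{\cal V}$ has $c(s)\not\equiv0$ along $z=u_i$.

\medskip\noindent\underline{(ii) The dual sections}\quad
Let ${\cal W}$ be the space of holomorphic sections of $E^*$ over $\PP^1\times U$ that vanish at $z=0$ and $z=\infty$. By Serre duality and Grauert's theorem, it remains to show that ${\cal W}=0$.

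Take $y\in{\cal W}$ and $s\in{\cal V}$. On each fibre the form $y(\nabla_is)\,{\rm d}z/z$ has at most one pole. This pole is at $z=u_i$, with residue $yA_is/u_i$. Hence $y(b)\,c(s)=0$ along $z=u_i$, and the assumption reached in (i) gives $yA_i=0$ there. It follows that $\nabla_iy$ and $z\nabla_zy$ have no pole at $z=u_i$. Therefore ${\cal W}$ is stable under $z\nabla_z$ and all the $\nabla_i$.

For $P\in W$, let ${\cal W}(P)$ be the space of values of ${\cal W}$ at $P$. It contains all derivatives at $P$ of the elements of ${\cal W}$. By Taylor's formula it is independent of $P$ in a horizontal frame. Now $y(s)$ is holomorphic on each fibre and vanishes at $z=0$, so $y(s)=0$. Hence this constant space annihilates all values of all $s\in{\cal V}$. These values span the whole space by (i), and so ${\cal W}=0$.
\qed

\begin{remark}\rm
The bound on the rank cannot be raised to two. Take a connection of rank two and degree $-1$, with exponents $(-\theta_i,0)$ at $u_i$ and with monodromy whose Zariski closure contains ${\rm SL}_2$. Its symmetric square is irreducible, has residues of rank two at the $u_i$, and has $\chi=0$. Nevertheless it has a nonzero section for every $\bu$.
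\end{remark}

\begin{remark}\rm
For irreducible connections of rank two, the generic splitting type was determined by Bolibruch \cite{bol90}; see also Heu \cite{heu09}. The residue identity in (ii) is the usual first-order obstruction to keeping a splitting type. Such obstructions were used by Biswas, Heu and Hurtubise \cite{bhh16} and by Landesman and Litt \cite{ll24}. In genus zero and arbitrary rank, \cite{ll24} bounds the gaps between successive slopes of an irreducible connection by one. Theorem~\ref{thm:max} gives an exact answer because a residue of rank one makes the obstruction factorize.
\end{remark}

\section{Application to the Hamiltonian system}\label{sect:ham}

In this section we describe the phase space of $\HH$ by the vanishing of certain spaces of sections, and then apply Theorem~\ref{thm:max}.

\subsection{Marked connections}

Put $f_k=\kappa_k-e_k$. Extend the indices to $\ZZ$ by $e_{k+L}=e_k+1$ and $f_{k+L}=f_k-1$.

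\begin{dfn}\rm
A {\it marked connection} is a connection $E$ of rank $L$ with the following data.
\begin{itemize}
\item Factorizations $A_i=b^{(i)}c^{(i)}$ with $c^{(i)}\ne0$ and $c^{(i)}b^{(i)}=-\theta_i$, each given up to reciprocal scaling of its two factors.
\item An increasing chain of lattices $\Lambda_k$ at $0$ and a decreasing chain $\Lambda^k$ at $\infty$ $(k\in\ZZ)$, stable under $z\nabla_z$. We require that $\Lambda_{L-1}$ and $\Lambda^0$ are the stalks of $E$, that $\Lambda_{k+L}=z^{-1}\Lambda_k$ and $\Lambda^{k+L}=z^{-1}\Lambda^k$, and that $\Lambda_k/\Lambda_{k-1}$ and $\Lambda^k/\Lambda^{k+1}$ are lines with exponents $e_k$ and $f_k$, respectively.
\end{itemize}
\end{dfn}

The chains amount to complete flags at $0$ and $\infty$ preserved by the residues. Let $E[j,k]$ be the connection obtained by using $\Lambda^j$ at $\infty$ and $\Lambda_k$ at $0$. Then $E=E[0,L-1]$ and $\chi(E[j,k])=k-j+1$.

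Let $X$ be $E$, an invariant subbundle, or a quotient. It inherits two chains, which jump at $L$-periodic sets $J\subset\ZZ$ (at $0$) and $K\subset\ZZ$ (at $\infty$). We identify such a set with its part in $\{0,\ldots,L-1\}$.

By Birkhoff's decomposition with respect to Iwahori subgroups \cite[Ch.~8]{ps86}, $X$ is a direct sum of line bundles compatibly with both flags. Thus there are rational sections $v_a$ $(a\in J)$ and a bijection $\sigma:J\to K$ with the following properties:
\begin{itemize}
\item $v_{a+L}=z^{-1}v_a$, $\sigma(a+L)=\sigma(a)+L$, and the $v_a$ in one period form a frame over ${\mathbb C}^*$;
\item $\Lambda_k$ is generated by the $v_a$ with $a\le k$, and $\Lambda^j$ by the $v_a$ with $\sigma(a)\ge j$.
\end{itemize}
We call $(v_a)$ a {\it Birkhoff frame}. Its dual frame $(y_a)$ satisfies $y_{a+L}=zy_a$, and
\begin{equation}\label{eq:basis}
\begin{aligned}
H^0(X[j,k])&={\rm span}\{v_a\mid a\le k,\ \sigma(a)\ge j\},\\
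H^1(X[j,k])^*&={\rm span}\{y_a\,{\rm d}z/z\mid a>k,\ \sigma(a)<j\}.
\end{aligned}
\end{equation}

We write $V_k$ and $Y_k$ for a Birkhoff frame of $E$ itself and its dual. If the permutation of $E$ is the identity, then each $V_k$ is unique up to a scalar. In the frame $V_0,\ldots,V_{L-1}$ the horizontal sections then satisfy
\begin{equation}\label{eq:fuchs}
\frac{{\rm d}\phi}{{\rm d}z}=\left(\frac{A_{N+1}}{z}+\sum_{i=0}^N\frac{A_i}{z-u_i}\right)\phi,
\qquad A_{N+1}={\rm diag}(e_k)-\sum_{i=0}^N(A_i)_>,
\end{equation}
with $\sum_ib_k^{(i)}c_k^{(i)}=-\kappa_k$. Here $(\ )_>$ and $(\ )_<$ denote the strictly upper and lower triangular parts.

We call $E$ {\it admissible} if its permutation is the identity and all $c_k^{(0)}$ and $c_0^{(i)}$ are nonzero. Admissible marked connections are classified by the arbitrary numbers
\begin{equation}\label{eq:qp}
q_k^{(i)}=\frac{c_k^{(i)}c_0^{(0)}}{c_k^{(0)}c_0^{(i)}},\qquad
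p_k^{(i)}=-\frac{b_k^{(i)}c_k^{(0)}c_0^{(i)}}{c_0^{(0)}}
\qquad(1\le i\le N,\ 1\le k\le L-1).
\end{equation}
Their automorphisms are scalar, since an automorphism is diagonal and preserves the line of $c^{(0)}$.

\begin{prop}[Tsuda \cite{tsu14}]\label{prop:lax}
Put $u_0=1$ and $x_i=1/u_i$. Through {\rm(\ref{eq:qp})}, the local solutions of $\HH$ are precisely the isomonodromic families of admissible marked connections.
\end{prop}

The Appendix checks this for all values of the constants.

\subsection{Existence of solutions}

Let $F$ be an invariant subbundle with jump sets $J$ and $K$, and put $I=\{i\mid c^{(i)}|_F\ne0\}$. We call $(I,J,K)$ the {\it type} of $F$. If $i\in I$, then $b^{(i)}\in F$ by invariance. Hence the degree of $F$ is
\begin{equation}\label{eq:deg}
d=d(I,J,K)=\sum_{j\in J}e_j+\sum_{k\in K}f_k-\sum_{i\in I}\theta_i,
\end{equation}
where $j,k$ range over $0,\ldots,L-1$.

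Let $[\,\cdot\,]$ be $1$ if the enclosed statement is true and $0$ otherwise. Define $\nu_J:\ZZ\to\ZZ$ by $\nu_J(0)=0$ and $\nu_J(k+1)-\nu_J(k)=[k\in J]$. Then
\begin{equation}\label{eq:chi}
\chi(F[j,k])=d+\nu_J(k+1)-\nu_K(j).
\end{equation}
Let $\varepsilon(I,J,K)$ be the largest of the integers
\[
\nu_J(k)-\nu_K(k),\qquad \nu_J(k+1)-\nu_K(k)-[0\in I],\qquad \nu_J(1)-[i\in I],
\]
for $0\le k\le L-1$ and $0\le i\le N$. Note that $0\le\varepsilon\le L$.

\begin{thm}\label{thm:exist}
Let the constants be arbitrary. The isomonodromic family of a marked connection yields a solution of $\HH$ if and only if
\begin{equation}\label{eq:ineq}
d(I,J,K)\le-\varepsilon(I,J,K)
\end{equation}
for the type of every invariant subbundle other than $0$ and $E$. In that case the family is admissible at a generic point of $\{u_0=1\}$. Otherwise none of its members is admissible.
\end{thm}

\pf
By (\ref{eq:basis}) and $\chi(E[k,k-1])=0$, the permutation of $E$ is the identity exactly when $H^0(E[k,k-1])=0$ for all $k$. In that case $H^0(E[k,k])={\mathbb C}V_k$, so $c_k^{(i)}\ne0$ means $H^0(E[k,k]^{(i)})=0$. Thus $E$ is admissible if and only if none of the connections
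\[
E[k,k-1],\qquad E[k,k]^{(0)},\qquad E[0,0]^{(i)}\qquad(0\le k\le L-1,\ 0\le i\le N)
\]
has a nonzero section.

By Lemma~\ref{lem:mod}, Theorem~\ref{thm:max} applies to each of them. Their invariant subbundles are induced by those of $E$. By (\ref{eq:chi}), the Euler characteristics of the subbundles induced by $F$ are $d$ plus the integers in the definition of $\varepsilon$. For $F=0$ and $F=E$ they vanish. So (\ref{eq:ineq}) is necessary for admissibility at one point, and it is sufficient for admissibility at generic $\bu$.

Finally, the vector field $z\,\partial/\partial z+\sum_iu_i\,\partial/\partial u_i$ is tangent to the poles. Parallel transport along it shows that admissibility is invariant under scaling of $\bu$. We may therefore restrict to $u_0=1$.
\qed

\begin{cor}
Every marked connection with irreducible monodromy yields a solution of $\HH$.
\end{cor}

\section{Determinantal representations for reducible solutions}\label{sect:det}

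In this section $E$ is admissible, $F$ is an invariant subbundle of type $(I,J,K)$ with $0\ne F\ne E$, and $G=E/F$. We compute (\ref{eq:qp}) from $F$, $G$ and a pairing between them. The constants are still arbitrary, and $F$ and $G$ may be reducible.

\subsection{Moments}

Choose Birkhoff frames $v_a$ $(a\in J)$ of $F$ and $v_l$ $(l\notin J)$ of $G$, with duals $y_a$ and $y_l$. Their two bijections combine to a permutation $\sigma$ of $\ZZ$.

Since $E[k,k-1]$ has no cohomology, $H^0(F[k,k-1])$ and $H^1(G[k,k-1])$ vanish for all $k$. By (\ref{eq:basis}) this means
\begin{equation}\label{eq:sigma}
\sigma(a)\le a\quad(a\in J),\qquad\sigma(l)\ge l\quad(l\notin J).
\end{equation}
The sets
\[
R_k=\{a\in J\mid\sigma(a)<k\le a\},\qquad T_k=\{l\notin J\mid l<k\le\sigma(l)\}
\]
index bases of $H^1(F[k,k-1])^*$ and $H^0(G[k,k-1])$. Both have $\nu_K(k)-\nu_J(k)-d$ elements.

Near each $x\in S$ choose a holomorphic splitting $\rho_x:G\to E$. At $0$ and $\infty$ we require it to respect the chains of lattices; such a splitting is obtained by lifting a frame adapted to the chain. Let $y$ and $v$ be rational sections of $F^*$ and $G$ with poles in $S$. Take a rational lift $\tilde v$ of $v$ to $E$ with poles in $S$, and define
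\begin{equation}\label{eq:pair}
\langle y,v\rangle=\sum_{x\in S}\Res_{z=x}\,y(\tilde v-\rho_xv)\dz .
\end{equation}
By the residue theorem this does not depend on the lift. The {\it moments} are
\[
h_{al}=\langle y_a,v_l\rangle\qquad(a\in J,\ l\notin J).
\]
They form a block-Toeplitz array, since $h_{a+L,l+L}=h_{al}$. It is convenient to put also $h_{ak}=-\delta_{ak}$ for $a,k\in J$, and $h_{kl}=\delta_{kl}$ for $k,l\notin J$.

The pairing is a contour integral. Join $0$ to the other points of $S$ by arcs that meet only at $0$ and are straight near their ends. On the simply connected complement choose a horizontal splitting $\rho:G\to E$. Let $\rho_+$ and $\rho_-$ be its boundary values from the left and from the right.

\begin{lemma}\label{lem:contour}
Let $\gamma_x$ be a small positively oriented circle around $x\in S$, and let $\Gamma'$ be the part of the arcs outside these circles. Then
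\[
2\pi\sqrt{-1}\,\langle y,v\rangle=\int_{\Gamma'}y((\rho_--\rho_+)v)\dz+\sum_{x\in S}\int_{\gamma_x}y((\rho-\rho_x)v)\dz .
\]
\end{lemma}

\pf
Apply Cauchy's theorem to $y(\tilde v-\rho v)\,{\rm d}z/z$ outside the circles and arcs. On $\gamma_x$, write $\tilde v-\rho v=(\tilde v-\rho_xv)-(\rho-\rho_x)v$.
\qed

\subsection{Bordered determinants}

Identify $E$ with $F\oplus G$ at $z=u_i$ through $\rho_{u_i}$, and put $\bar c_n^{(i)}=c^{(i)}(v_n)$ and $\bar b_n^{(i)}=y_n(b^{(i)})$ for $n\in\ZZ$. Then $\bar c^{(i)}_{n+L}=x_i\bar c^{(i)}_n$ and $\bar b^{(i)}_{n+L}=u_i\bar b^{(i)}_n$. Define sections of $F^*$ and $G$ by
\[
\eta_k^{(i)}=\frac{1}{1-x_iz}\sum_{\substack{a\in J\\ k\le a<k+L}}\bar c_a^{(i)}y_a,\qquad
\xi_k^{(i)}=\frac{1}{1-x_iz}\sum_{\substack{l\notin J\\ k-L<l\le k}}\bar b_l^{(i)}v_l .
\]
Omitting the superscript, their expansions are
\begin{equation}\label{eq:exp}
\begin{array}{lll}
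\eta_k=\sum_{a\ge k}\bar c_ay_a,&\xi_k=\sum_{l\le k}\bar b_lv_l&\text{at }0,\\[1mm]
\eta_k=-\sum_{a<k}\bar c_ay_a,&\xi_k=-\sum_{l>k}\bar b_lv_l&\text{at }\infty.
\end{array}
\end{equation}
At $u_i$, the residue of $\eta_k\,{\rm d}z/z$ is $-c^{(i)}|_F$. That of $\xi_k\,{\rm d}z/z$ is $-b''$, where $b''$ is the image of $b^{(i)}$ in $G$.

For given $k$ and $i$, put
\[
\hat c_n=\begin{cases}\bar c_n^{(i)}&(n\in J)\\ \bar c_n^{(i)}-\langle\eta_k^{(i)},v_n\rangle&(n\notin J),\end{cases}
\qquad
\hat b_n=\begin{cases}\bar b_n^{(i)}+\langle y_n,\xi_k^{(i)}\rangle&(n\in J)\\ \bar b_n^{(i)}&(n\notin J).\end{cases}
\]
Define $\Delta_k=\det(h_{al})_{a\in R_k,\,l\in T_k}$ and
\[
C_k^{(i)}=\det\begin{bmatrix}\hat c_k&\hat c_l\\ h_{ak}&h_{al}\end{bmatrix}_{a\in R_k,\ l\in T_k},\qquad
B_k^{(i)}=\det\begin{bmatrix}\hat b_k&h_{kl}\\ \hat b_a&h_{al}\end{bmatrix}_{a\in R_{k+1},\ l\in T_{k+1}}.
\]
Thus $C_k^{(i)}$ and $B_k^{(i)}$ arise from $\Delta_k$ and $\Delta_{k+1}$ by adding one row and one column. An empty determinant equals $1$.

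\begin{thm}\label{thm:det}
The determinants $\Delta_k$, $C_k^{(0)}$ and $C_0^{(i)}$ are nonzero, and
\begin{equation}\label{eq:sol}
q_k^{(i)}=\frac{C_k^{(i)}C_0^{(0)}}{C_k^{(0)}C_0^{(i)}},\qquad
p_k^{(i)}=-\frac{B_k^{(i)}C_k^{(0)}C_0^{(i)}}{\Delta_k\Delta_{k+1}C_0^{(0)}}.
\end{equation}
In particular, every solution of $\HH$ with reducible monodromy has this form.
\end{thm}

\pf
Under Serre duality, (\ref{eq:pair}) is up to sign the connecting homomorphism
\[
H^0(G[k,k-1])\to H^1(F[k,k-1]).
\]
This map is bijective, because $E[k,k-1]$ has no cohomology. Hence $\Delta_k\ne0$.

Normalize $V_k$ modulo $\Lambda_{k-1}$ by $V_k\equiv v_k$ if $k\in J$, and by $V_k\equiv\rho_0v_k$ if $k\notin J$. By (\ref{eq:qp}) and admissibility, it suffices to prove
\begin{equation}\label{eq:bc}
c^{(i)}(V_k)=C_k^{(i)}/\Delta_k,\qquad Y_k(b^{(i)})=B_k^{(i)}/\Delta_{k+1}.
\end{equation}

\noindent\underline{(i) The covector $c^{(i)}$}\quad
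The image $\bar V_k$ of $V_k$ lies in $H^0(G[k,k])$. By (\ref{eq:basis}),
\[
\bar V_k=[k\notin J]\,v_k+\sum_{l\in T_k}\lambda_lv_l .
\]
Use $V_k$ as the lift in (\ref{eq:pair}). The section $V_k-\rho_0\bar V_k$ lies in $F\cap\Lambda_k$, and its coefficient of $v_k$ is $1$ if $k\in J$. The section $V_k-\rho_\infty\bar V_k$ lies in $F\cap\Lambda^k$. It follows that $\langle y_a,\bar V_k\rangle=\delta_{ak}$ for $a\in R_k$. With our conventions this reads
\[
h_{ak}+\sum_{l\in T_k}h_{al}\lambda_l=0\qquad(a\in R_k).
\]
Next we compute $\langle\eta_k^{(i)},\bar V_k\rangle$ from (\ref{eq:exp}). The residue at $0$ is $[k\in J]\,\bar c_k$. The residue at $\infty$ vanishes, because $a<k$ implies $\sigma(a)<k$ by (\ref{eq:sigma}). The residue at $u_i$ is $-c^{(i)}(V_k-\rho_{u_i}\bar V_k)$, and there are no others. Therefore
\[
c^{(i)}(V_k)=[k\in J]\,\bar c_k+c^{(i)}(\rho_{u_i}\bar V_k)-\langle\eta_k^{(i)},\bar V_k\rangle
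=\hat c_k+\sum_{l\in T_k}\hat c_l\lambda_l .
\]
This is the Schur complement $C_k^{(i)}/\Delta_k$.

\medskip\noindent\underline{(ii) The vector $b^{(i)}$}\quad
The residue of $Y_k(\,\cdot\,)\,{\rm d}z/z$ at $0$ extracts the coefficient of $V_k$, so it vanishes on $\Lambda_{k-1}$. Likewise its residue at $\infty$ vanishes on $\Lambda^{k+1}$. Hence
\[
Y_k|_F=[k\in J]\,y_k+\sum_{a\in R_{k+1}}\mu_ay_a .
\]
Since $Y_k(\tilde v)$ is a rational function,
\[
\langle Y_k|_F,v\rangle=-\sum_{x\in S}\Res_{z=x}Y_k(\rho_xv)\dz .
\]
For $v=v_l$ with $l\in T_{k+1}$, the right-hand side is $-\delta_{kl}$. Thus
\[
h_{kl}+\sum_{a\in R_{k+1}}\mu_ah_{al}=0\qquad(l\in T_{k+1}).
\]
For $v=\xi_k^{(i)}$, there is no residue at $\infty$, by (\ref{eq:exp}) and (\ref{eq:sigma}). The right-hand side is then $-[k\notin J]\,\bar b_k+Y_k(\rho_{u_i}b'')$. Consequently
\begin{align*}
Y_k(b^{(i)})&=[k\notin J]\,\bar b_k+\langle Y_k|_F,\xi_k^{(i)}\rangle+Y_k(b^{(i)}-\rho_{u_i}b'')\\
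&=\hat b_k+\sum_{a\in R_{k+1}}\mu_a\hat b_a .
\end{align*}
This is $B_k^{(i)}/\Delta_{k+1}$, and (\ref{eq:bc}) is proved.
\qed

\begin{remark}\rm
Dubrovin and Mazzocco \cite{dm07}, following Malek, showed that solutions of the Schlesinger system with reducible monodromy lie in iterated Picard--Vessiot extensions of the fields generated by solutions of lower rank. Theorem~\ref{thm:det} gives a closed formula for such a reduction in the case of $\HH$.

Determinants attached to Schlesinger transformations go back to Jimbo and Miwa \cite{jm81}. Ishikawa, Mano and Tsuda \cite{imt18} gave a block-Toeplitz formula for $\tau$-quotients in the direction used in Theorem~\ref{thm:mt}, and Bertola \cite{ber09} identified several moment determinants with $\tau$-functions. The linear equations for $\lambda_l$ and $\mu_a$ above are of the kind that defines multiple orthogonal polynomials of mixed type \cite{dk07}. For generic monodromy, the $\tau$-function of $\HH$ was expressed as a Fredholm determinant by Gavrylenko, Iorgov and Lisovyy \cite{gil18}.
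\end{remark}

\section{Solutions in terms of iterated hypergeometric integrals}\label{sect:int}

In this section we evaluate the moments. We assume throughout that the exponents are {\it non-resonant}:
\begin{equation}\label{eq:nonres}
e_j-e_k\notin\ZZ,\quad f_j-f_k\notin\ZZ\quad(0\le j<k\le L-1),\qquad\theta_i\notin\ZZ\quad(0\le i\le N).
\end{equation}
Near each point of $S$ there is then a frame in which the connection is diagonal with constant residue. Hence a marked connection is determined by its monodromy. Moreover, every representation with semisimple local monodromies of the prescribed eigenvalues comes from a marked connection.

\subsection{Preliminaries}\label{subsect:prel}

Fix a type $(I,J,K)$ with $|J|=|K|=r$, $1\le r\le L-1$, and $d(I,J,K)\in\ZZ$. Let $F$ and $G$ be connections of ranks $r$ and $L-r$, with the exponents prescribed by $(I,J,K)$ and by its complement. Thus $F$ is regular at $u_i$ for $i\notin I$, and $G$ is regular at $u_i$ for $i\in I$. Let $\Gamma_i$ be the arc from $0$ to $u_i$, and let $M_i$ be the local monodromy of ${\rm Hom}(G,F)$ at $u_i$.

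A {\it cycle} is a tuple $g=(g_0,\ldots,g_N)$, where $g_i$ is a horizontal section of ${\rm Hom}(G,F)$ along $\Gamma_i$ lying in the image of $M_i-1$. Concretely, $g_i=\phi^i\otimes\psi^i$ with horizontal sections $\phi^i$ of $F$ and $\psi^i$ of $G^*$. For $i\in I$, the section $\phi^i$ is the one with exponent $-\theta_i$ at $u_i$, and $\psi^i$ is arbitrary. For $i\notin I$, the section $\psi^i$ is the one with exponent $\theta_i$, and $\phi^i$ is arbitrary. The cycles form a vector space ${\cal Z}$ with
\begin{equation}\label{eq:dim}
\dim{\cal Z}=|I|(L-r)+(N+1-|I|)r .
\end{equation}

\begin{prop}\label{prop:cycle}
The marked connections $E$ that are extensions of $G$ by $F$ are parametrized by the cycles $g\in{\cal Z}$. For suitable splittings $\rho_x$,
\begin{equation}\label{eq:period}
\langle y,v\rangle=\sum_{i=0}^N\int_{\Gamma_i}y(\phi^i)\,\psi^i(v)\dz ,
\end{equation}
where the integrals are taken as finite parts. For the same splittings, $\bar b_n^{(i)}$ and $\bar c_n^{(i)}$ vanish on the block that is regular at $u_i$.

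If $F$ and $G$ are irreducible, then $g$ yields a solution of $\HH$ if and only if $g\ne0$ and $d\le-\varepsilon(I,J,K)$. Two cycles then yield the same solution if and only if they are proportional.
\end{prop}

\pf
Given $E$, the diagonal local frames can be chosen so that $F$ is spanned by some of the frame vectors. This gives horizontal splittings $\rho_x$. At $0$ and $\infty$ they are unique and respect the lattices. At $u_i$ they intertwine the residues, which gives the assertion on $\bar b^{(i)}_n$ and $\bar c^{(i)}_n$.

In Lemma~\ref{lem:contour}, take $\rho$ to be the continuation of $\rho_\infty$. Then the arc to $\infty$ and the circle $\gamma_\infty$ contribute nothing. Near $u_i$, the horizontal section $\rho-\rho_{u_i}$ is the sum of a holomorphic $M_i$-invariant part and a part with exponent $\pm\theta_i$. We absorb the first part into $\rho_{u_i}$. Then
\[
g_i=\frac{\rho_--\rho_+}{2\pi\sqrt{-1}}\bigg|_{\Gamma_i}
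\]
defines a cycle. The exponents of $\rho-\rho_0$ at $0$ and of $\rho-\rho_{u_i}$ at $u_i$ are not integers. Hence the integrals over the circles expand in non-integral powers of the radius. Taking the constant term in Lemma~\ref{lem:contour} gives (\ref{eq:period}).

Conversely, given $g$, glue the local system of $F\oplus G$ across the arcs $\Gamma_i$ with the above unipotent jumps. The local monodromies at $0$ and $\infty$ have the prescribed distinct eigenvalues. The one at $u_i$ is conjugate to that of $F\oplus G$, because $g_i$ lies in the image of $M_i-1$. We obtain a marked connection, and the two constructions are inverse to each other.

Now let $F$ and $G$ be irreducible. If $g=0$, then $E=F\oplus G$ has non-scalar automorphisms and is never admissible. If $g\ne0$, the extension does not split, by the uniqueness of $\rho_\infty$. Then $F$ is the only nonzero proper invariant subbundle, and Theorem~\ref{thm:exist} gives the criterion. An isomorphism between two such extensions is scalar on $F$ and on $G$ and respects $\rho_\infty$, so it multiplies $g$ by a constant. Conversely, proportional cycles give isomorphic marked connections.
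\qed

\subsection{Rigid blocks}\label{subsect:rigid}

Let $F$ be irreducible. Up to the shift by $L$, only finitely many $F[j,k]$ have $\chi=0$. By Theorem~\ref{thm:max} they have no cohomology for generic $\bu$. By the inclusions between the $F[j,k]$, none of them then has both $h^0\ne0$ and $h^1\ne0$. By (\ref{eq:basis}), the bijection $\sigma$ is therefore increasing on $J$. The same applies to an irreducible $G$. From (\ref{eq:chi}) we get
\begin{equation}\label{eq:steps}
\nu_K(\sigma(a))=\nu_J(a)+d\quad(a\in J),\qquad
\nu_{K^c}(\sigma(l))=\nu_{J^c}(l)-d\quad(l\notin J).
\end{equation}

In one period of its Birkhoff frame, each block then has the form (\ref{eq:fuchs}), with $\kappa_n$ replaced by $\kappa'_n=e_n+f_{\sigma(n)}$. Put $\vartheta=z\,{\rm d}/{\rm d}z$, $\phi_a=y_a(\phi)$ and $\psi_l=\psi(v_l)$. The equations for horizontal sections $\phi$ of $F$ and $\psi$ of $G^*$ become
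\begin{equation}\label{eq:block}
(\vartheta-e_a)\phi_a=-\sum_{i\in I}\bar b_a^{(i)}\eta_{a+1}^{(i)}(\phi),\qquad
(\vartheta+e_l)\psi_l=\sum_{i\notin I}\bar c_l^{(i)}\psi(\xi_{l-1}^{(i)}),
\end{equation}
with $\sum_i\bar b_n^{(i)}\bar c_n^{(i)}=-\kappa'_n$.

An irreducible $F$ of rank $r\ge2$ has $|I|\ge1$ and depends on $2(r-1)(|I|-1)$ accessory parameters. So there are two kinds of rigid blocks.

\medskip\noindent\underline{(i) Rank one}\quad
Up to constant factors,
\[
\phi_a=z^{e_a}\prod_{i\in I}(1-x_iz)^{-\theta_i},\qquad\text{respectively}\qquad
\psi_l=z^{-e_l}\prod_{i\notin I}(1-x_iz)^{\theta_i}.
\]
Here $\bar b_n^{(i)}\bar c_n^{(i)}=-\theta_i$ at each singular point $u_i$ of the block.

\medskip\noindent\underline{(ii) A single singular point $u_i$}\quad
Let $I=\{i\}$. By Levelt's theorem \cite[Sect.~3]{bh89}, an irreducible $F$ exists if and only if $e_j+f_k\notin\ZZ$ for all $j\in J$ and $k\in K$. It is then unique, and every $\kappa'_a$ is nonzero. Write $\eta_a=\eta_a^{(i)}(\phi)$. Since $\bar c_a\phi_a=\eta_a-\eta_{a+1}$, equation (\ref{eq:block}) becomes
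\begin{equation}\label{eq:rec}
(\vartheta-e_a)\eta_a=(\vartheta+f_{\sigma(a)})\eta_{a+1},\qquad\eta_{a+L}=x_iz\,\eta_a .
\end{equation}
Let $a_1<\cdots<a_r$ be one period of $J$. Put $\alpha_j=e_{a_j}$, $\gamma_j=-f_{\sigma(a_j)}$, $\gamma_{r+1}=0$, $t_0=1$ and $t_r=x_iz$. Then (\ref{eq:rec}) is solved by the Euler integrals
\begin{equation}\label{eq:euler}
\eta_{a_j}=\int t_{j-1}\prod_{n=1}^rt_n^{\alpha_n-\gamma_{n+1}}(t_{n-1}-t_n)^{\gamma_n-\alpha_n-1}\,{\rm d}t_1\cdots{\rm d}t_{r-1}.
\end{equation}
To see this, integrate over $1>t_1>\cdots>t_r>0$ against $t_r^{\zeta-1}{\rm d}t_r$. The resulting Mellin transform is the product of beta functions
\[
\hat\eta_j=\prod_{n=1}^rB(\alpha_n+\zeta+[n<j],\,\gamma_n-\alpha_n).
\]
It satisfies $(\zeta+\alpha_j)\hat\eta_j=(\zeta+\gamma_j)\hat\eta_{j+1}$, which is the transform of (\ref{eq:rec}). This proves the claim when the real parts of the $\gamma_n-\alpha_n$ are large. The general case follows by analytic continuation, since $\gamma_n-\alpha_n\notin\ZZ$.

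The function $\bar c_{a_j}\phi_{a_j}$ is (\ref{eq:euler}) with the factor $t_{j-1}$ replaced by $t_{j-1}-t_j$. The simplex gives the solution with exponent $-\theta_i$ at $u_i$. By irreducibility its analytic continuations span all solutions, so every solution is the same integral over some twisted cycle.

If $G$ has a single singular point $u_i$, put $\xi_l=\psi(\xi_l^{(i)})$. Then $\bar b_l\psi_l=\xi_l-\xi_{l-1}$ and
\[
(\vartheta+e_l)\xi_l=(\vartheta-f_{\sigma(l)})\xi_{l-1},\qquad\xi_{l-L}=x_iz\,\xi_l .
\]
So the same integrals give $\xi_{l_j}$ and $\bar b_{l_j}\psi_{l_j}$ for a {\it decreasing} period $l_1>l_2>\cdots$ of $J^c$, with $\alpha_j=-e_{l_j}$ and $\gamma_j=f_{\sigma(l_j)}$.

\medskip
The monodromy of the functions in (i) and (ii) does not depend on $\bu$. Hence a cycle formed from them with constant coefficients defines an isomonodromic family.

Both blocks are of kind (i) or (ii) exactly in the following cases:
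\begin{equation}\label{eq:types}
\begin{array}{ll}
L=2;&\qquad r=1\ \text{ and }\ |I|=N;\\
r=L-1\ \text{ and }\ |I|=1;&\qquad N=1\ \text{ and }\ |I|=1 .
\end{array}
\end{equation}
In each case (\ref{eq:dim}) equals $N(L-1)+1$. Combining Theorem~\ref{thm:det} and Proposition~\ref{prop:cycle} with the above, we obtain the classification.

\begin{thm}\label{thm:list}
Assume {\rm(\ref{eq:nonres})}. Let $(I,J,K)$ be one of the types {\rm(\ref{eq:types})}. Suppose that $e_j+f_k\notin\ZZ$ for $(j,k)\in J\times K$ if $r\ge2$, and for $(j,k)\in J^c\times K^c$ if $L-r\ge2$. Then $\HH$ has a solution with an invariant subbundle of this type if and only if
\[
d(I,J,K)\in\ZZ\qquad\text{and}\qquad d(I,J,K)\le-\varepsilon(I,J,K).
\]
In that case these solutions correspond bijectively to the points of $\PP({\cal Z})\cong\PP^{N(L-1)}$. They are given by {\rm(\ref{eq:sol})}, {\rm(\ref{eq:period})} and {\rm(\ref{eq:steps})}, and every moment is an $(L-1)$-fold Euler integral.

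Every solution whose monodromy has exactly two composition factors, both rigid, arises in this way.
\end{thm}

\begin{remark}\rm
A type and its complement have opposite degrees and so define the same family of parallel hyperplanes. For $L\ge3$ and $N\ge2$ there are $L^2(N+1)$ such families. For $N=1$ there are $\binom{2L}{L}-2$.

In a given family, the values of $d$ that carry neither type are those with
\[
-\varepsilon(I,J,K)<d<\varepsilon(I^c,J^c,K^c).
\]
For example, let $L=4$, $N=1$, $I=\{1\}$, $J=\{0,1\}$ and $K=\{2,3\}$. The two values of $\varepsilon$ are $2$ and $0$. At a very general point of the hyperplane $d=-1$, reducible representations therefore exist, but none of them belongs to a solution of ${\cal H}_{4,1}$.
\end{remark}

\subsection{Calculation of the determinants (I)}\label{subsect:cal1}

We now specialize to $m=\kappa_0-\sum_{i=1}^N\theta_i\in\ZZ$ and assume
\begin{equation}\label{eq:irr}
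e_j+f_k\notin\ZZ\qquad(1\le j,k\le L-1).
\end{equation}
For parameters $\alpha_k,\gamma_k$ $(1\le k\le L-1)$ and $\beta_i$ $(1\le i\le N)$, consider the integrand of \cite{tsu12,mt17}:
\[
\Omega=\prod_{k=1}^{L-1}t_k^{\alpha_k-\gamma_{k+1}}(t_{k-1}-t_k)^{\gamma_k-\alpha_k-1}\prod_{i=1}^N(1-x_it_{L-1})^{-\beta_i}\,{\rm d}t_1\cdots{\rm d}t_{L-1},
\]
where $t_0=\gamma_L=1$. Put $s=t_{L-1}$ and extend the indices by $t_{k+L-1}=s\,t_k$. Put $\omega_k=\gamma_k-\alpha_k$ for $1\le k\le L-1$ and $\omega_{k+L-1}=\omega_k$.

Let $\int_g$ denote integration over a cycle as in Sect.~\ref{subsect:prel}. Thus $\int_g$ is a linear combination of regularized integrals of two kinds. The first is over the simplex $1>t_1>\cdots>t_{L-1}>0$. In the second, $s$ runs along some $\Gamma_i$ with $1\le i\le N$, and $(t_1,\ldots,t_{L-2})$ runs over a twisted cycle of (\ref{eq:euler}). Put $\mu_k(\varphi)=\int_g(t_{k-1}-t_k)\varphi(s)\,\Omega$ and
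\begin{align*}
D_k(n)&=\det\left(\mu_{k+a}(s^l)\right)_{0\le a,l<n},\\
D_k^+(n)&=\det\left(\int_gt_{k+a-1}s^l\,\Omega\right)_{0\le a,l<n},\\
D_k^-(n)&=\det\left(\omega_{k+a},\ \mu_{k+a}(1),\ \ldots,\ \mu_{k+a}(s^{n-1})\right)_{0\le a\le n}.
\end{align*}
We set $D_k(-1)=0$. Let $\ell_i$ be the shift $\beta_i\mapsto\beta_i-1$, which multiplies $\Omega$ by $1-x_is$. Column operations give
\begin{equation}\label{eq:ops}
\begin{aligned}
\det\begin{bmatrix}u_i^l\\ \mu_{k+a}(s^l)\end{bmatrix}_{0\le a<n,\ 0\le l\le n}&=(-u_i)^n\,\ell_iD_k(n),\\
\det\left(\mu_{k+a}\Big(\frac{1}{1-x_is}\Big),\mu_{k+a}(1),\ldots,\mu_{k+a}(s^{n-1})\right)_{0\le a\le n}&=(-x_i)^n\,\ell_i^{-1}D_k(n+1).
\end{aligned}
\end{equation}
Finally, for $1\le k\le L-1$ write $k-m=k'+n'(L-1)$ with $1\le k'\le L-1$ and $n'\in\ZZ$, and define
\begin{equation}\label{eq:par}
\alpha_k^\circ=e_k-e_0,\qquad\gamma_k^\circ=e_{k'}-e_0-\kappa_{k'}+n'.
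\end{equation}

Consider first the type $I=\{0\}$, $J=K=\{1,\ldots,L-1\}$. Here $d=-m$ and $\varepsilon=0$, so it occurs exactly when $m\ge0$. By (\ref{eq:steps}), $\sigma$ moves each element of $J$ back by $m$ places in $J$, and $\sigma(l)=l+mL$ for $l\in L\ZZ$. In particular $\gamma_k^\circ=-f_{\sigma(k)}-e_0$.

Normalize $\bar c_a^{(0)}=1$ for $a\in J$, and $\bar c_0^{(i)}=1$, $\bar b_0^{(i)}=-\theta_i$ for $i\ge1$. Renumber the positive elements of $J$ as $1,2,3,\ldots$. By Sect.~\ref{subsect:rigid},
\[
\langle y_a,\varphi(z)v_0\rangle=\mu_a(\varphi),\qquad
\langle\eta_a^{(0)},z^lv_0\rangle=\int_gt_{a-1}s^l\,\Omega,
\]
with $\alpha_k=\alpha_k^\circ$, $\beta_i=-\theta_i$ and $\gamma_k=\gamma_k^\circ$.

For $1\le k\le L$, the set $R_k$ consists of the numbers $k,\ldots,k+m-1$, and $T_k$ indexes $v_0,zv_0,\ldots,z^{m-1}v_0$. Moreover $R_0=R_1$, and $T_0$ indexes $zv_0,\ldots,z^mv_0$. Hence $\Delta_k=D_k(m)$ for $1\le k\le L$.

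Let $1\le k\le L-1$ and $i\ge1$. Expand $C_k^{(0)}$ and $C_k^{(i)}$ along their first columns, and use $\eta_k^{(0)}-y_k=\eta_{k+1}^{(0)}$, $\xi_k^{(i)}=-\theta_iv_0/(1-x_iz)$ and (\ref{eq:ops}). We find
\begin{align*}
C_0^{(0)}&=(-1)^{m+1}D_1^+(m+1),&C_k^{(0)}&=(-1)^mD_{k+1}^+(m),\\
C_0^{(i)}&=(-u_i)^m\ell_iD_1(m),&C_k^{(i)}&=(-u_i)^{m-1}\ell_iD_{k+1}(m-1),\\
B_k^{(i)}&=-\theta_i(-x_i)^m\ell_i^{-1}D_k(m+1).
\end{align*}
In the first line, row operations have replaced the factors $t_{a-1}-t_a$ by $-t_a$.

\subsection{Calculation of the determinants (II)}\label{subsect:cal2}

Consider next the complementary type $I=\{1,\ldots,N\}$, $J=K=\{0\}$. Here $d=m$ and $\varepsilon=1$, so it occurs exactly when $n=-m\ge1$. Now $\sigma(a)=a-nL$ on $L\ZZ$, and $\sigma$ moves each element of $J^c$ forward by $n$ places in $J^c$.

Normalize $\bar c_L^{(i)}=1$, $\bar b_L^{(i)}=-\theta_i$ for $i\ge1$, and $\bar b_l^{(0)}=1$ for $l\notin J$. Number the elements $L-1,\ldots,1,-1,-2,\ldots$ of $J^c$ as $1,2,3,\ldots$. If $l$ has number $j$, then Sect.~\ref{subsect:rigid} gives
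\[
\langle\varphi(z)y_L,v_l\rangle=\mu_j(\varphi),\qquad\bar c_l^{(0)}=-\omega_j,
\]
with $\alpha_k=1-\alpha_{L-k}^\circ$, $\beta_i=\theta_i$ and $\gamma_k=1-\gamma_{L-k}^\circ$.

For $1\le k\le L$, the set $R_k$ indexes $y_L,zy_L,\ldots,z^{n-1}y_L$, and $T_k$ consists of the numbers $L-k+1,\ldots,L-k+n$. Moreover $T_0=T_1$, and $R_0$ indexes $y_0,y_L,\ldots,z^{n-2}y_L$. Hence $\Delta_k=D_{L-k+1}(n)$ for $1\le k\le L$.

Let $1\le k\le L-1$ and $i\ge1$. We have $\eta_k^{(i)}=\eta_0^{(i)}-\bar c_0^{(i)}y_0=y_L/(1-x_iz)$. Expand $C_0^{(0)}$ and $C_0^{(i)}$ along their first columns and $B_k^{(i)}$ along its first row. With (\ref{eq:ops}) this gives
\begin{align*}
C_0^{(0)}&=-D_L^-(n-1),&C_k^{(0)}&=-D_{L-k}^-(n),\\
C_0^{(i)}&=-(-x_i)^{n-1}\ell_i^{-1}D_L(n),&C_k^{(i)}&=-(-x_i)^n\ell_i^{-1}D_{L-k}(n+1),\\
B_k^{(i)}&=\theta_i(-u_i)^{n-1}\ell_iD_{L-k+1}(n-1).
\end{align*}

\subsection{Result}

Substituting these values into (\ref{eq:sol}) and applying Theorem~\ref{thm:list}, we obtain the extension of Theorem~\ref{thm:mt} to all integers.

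\begin{thm}\label{thm:main}
Let $m=\kappa_0-\sum_{i=1}^N\theta_i$ be any integer, and assume {\rm(\ref{eq:nonres})} and {\rm(\ref{eq:irr})}. For every nonzero cycle $g$, none of the denominators below vanishes identically, and the formulae define a solution of $\HH$.

{\rm(i)} If $m\ge0$, take $\alpha_k=\alpha_k^\circ$, $\beta_i=-\theta_i$, $\gamma_k=\gamma_k^\circ$, and
\begin{align*}
q_k^{(i)}&=x_i\,\frac{D_1^+(m+1)\cdot\ell_iD_{k+1}(m-1)}{D_{k+1}^+(m)\cdot\ell_iD_1(m)},\\
p_k^{(i)}&=-\theta_i\,\frac{D_{k+1}^+(m)\cdot\ell_iD_1(m)\cdot\ell_i^{-1}D_k(m+1)}{D_1^+(m+1)\,D_k(m)\,D_{k+1}(m)}.
\end{align*}

{\rm(ii)} If $m=-n<0$, take $\alpha_k=1-\alpha_{L-k}^\circ$, $\beta_i=\theta_i$, $\gamma_k=1-\gamma_{L-k}^\circ$, and
\begin{align*}
q_k^{(i)}&=-x_i\,\frac{D_L^-(n-1)\cdot\ell_i^{-1}D_{L-k}(n+1)}{D_{L-k}^-(n)\cdot\ell_i^{-1}D_L(n)},\\
p_k^{(i)}&=\theta_i\,\frac{D_{L-k}^-(n)\cdot\ell_i^{-1}D_L(n)\cdot\ell_iD_{L-k+1}(n-1)}{D_L^-(n-1)\,D_{L-k}(n)\,D_{L-k+1}(n)}.
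\end{align*}
These solutions correspond bijectively to the points of $\PP^{N(L-1)}$. If $d(I,J,K)\notin\ZZ$ for all other types with $1\le|J|=|K|\le L-1$ than the two considered above, then they are all the solutions of $\HH$ with reducible monodromy.
\end{thm}

As in \cite{mt17}, the determinants are iterated integrals. Take $n$ copies $t^{(1)},\ldots,t^{(n)}$ of the integration variables. Expanding the determinant and symmetrizing (Andr\'eief's identity) gives
\[
D_k(n)=\frac1{n!}\int_{g\times\cdots\times g}\det\left(t^{(j)}_{k+a-1}-t^{(j)}_{k+a}\right)_{\substack{0\le a<n\\1\le j\le n}}\ \prod_{j<j'}\left(s^{(j')}-s^{(j)}\right)\prod_{j=1}^n\Omega^{(j)},
\]
and $D_k^\pm(n)$ can be written in the same way.

\begin{remark}\rm
The case $m=0$ is the solution of \cite{tsu12}. For $m=n(L-1)>0$ we recover the solutions of Theorem~\ref{thm:mt}, and $D_k(m)$ is up to sign the determinant $\Delta^{(k)}({\boldsymbol n})$ of \cite{mt17}. In that case (\ref{eq:par}) reads $\gamma_k=e_k-e_0-\kappa_k-n$. This agrees with the shift of parameters in \cite[Sect.~4.3]{mt17}; the sign $+n$ in the final theorem of its arXiv version appears to be a misprint. For $L=2$, determinant formulae of this kind are well known; see \cite{mas04,man12}.
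\end{remark}

\begin{remark}\rm\label{rem:res}
The hypotheses of Theorem~\ref{thm:main} cannot simply be dropped. Let $L=2$, $N=1$, $\theta_0=1$, $\theta_1=-1$, $m\ge3$ and $\alpha_1\notin\ZZ$. Then $\mu_1$ is given by the form
\[
\frac{s^{\alpha_1-1}\,{\rm d}s}{(1-s)(1-x_1s)}.
\]
Its compact twisted cycles are spanned by the small circles around $1$ and $1/x_1$. So $\mu_1$ is supported at two points, and $D_1(m)\equiv0$ for every such cycle.

For resonant exponents, Theorems~\ref{thm:exist} and \ref{thm:det} and Lemma~\ref{lem:contour} still describe all reducible solutions, but we have not reduced their moments to Euler integrals. If there are more than two composition factors, Theorem~\ref{thm:det} expresses the solution through two blocks of lower rank, at least one of which is again reducible. We make no claim about classical solutions with irreducible monodromy.
\end{remark}

\appendix
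\section{Verification of Proposition~\ref{prop:lax}}

Consider an isomonodromic family of admissible marked connections with $u_0=1$. In a holomorphically varying frame $V_0,\ldots,V_{L-1}$, write $\nabla_z=\partial/\partial z-A(z)$ and $\nabla_i=\partial/\partial u_i-{\cal B}_i(z)$. The only pole of ${\cal B}_i$ is a simple one at $u_i$, with residue $-A_i$. Since the flags are parallel, ${\cal B}_i(0)$ is upper triangular and ${\cal B}_i(\infty)$ is lower triangular. Hence
\[
{\cal B}_i=\frac{A_i}{u_i-z}-\frac{(A_i)_<}{u_i}+(\text{a diagonal matrix independent of }z).
\]
The vectors $b^{(j)}$ and $c^{(j)}$ are constant in the local frames of Sect.~\ref{sect:max}. Therefore
\[
x_i\frac{\partial b^{(j)}}{\partial x_i}={\cal M}_jb^{(j)},\qquad x_i\frac{\partial c^{(j)}}{\partial x_i}=-c^{(j)}{\cal M}_j,
\]
where ${\cal M}_j=-u_i{\cal B}_i(u_j)$ for $j\ne i$ and ${\cal M}_i=-u_i(A+{\cal B}_i)|_{z=u_i}$. Apart from the diagonal term, which is common to all $j$,
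\begin{align*}
{\cal M}_j&=(A_i)_<+\frac{x_j}{x_i-x_j}A_i\qquad(j\ne i),\\
{\cal M}_i&=(A_i)_<-A_{N+1}+\sum_{0\le j\le N,\ j\ne i}\frac{x_j}{x_i-x_j}A_j .
\end{align*}

On the other hand, regard all entries of $q^{(j)}=c^{(j)}$ and $p^{(j)}=-b^{(j)}$ $(0\le j\le N)$ as independent canonical variables. Then
\[
x_iH_i=-{\rm tr}\left({\rm diag}(e_k)A_i\right)+\sum_{j=0}^N{\rm tr}\left((A_i)_<(A_j)_>\right)+\sum_{j\ne i}\frac{x_j}{x_i-x_j}\,{\rm tr}(A_iA_j),
\]
so that ${\rm d}(x_iH_i)=\sum_j{\rm tr}({\cal M}_j\,{\rm d}A_j)$ at fixed $x$. The equations above are thus Hamilton's equations, up to the action of the torus that rescales the $V_k$ and the pairs $(b^{(j)},c^{(j)})$.

This torus preserves $H_i$, and its moment map has the values $\kappa_k$ and $\theta_j$. Reduction in the slice $q_k^{(0)}=q_0^{(j)}=1$ gives $\HH$ in the variables (\ref{eq:qp}). Since every initial value $(q,p)$ comes from an admissible marked connection, every solution arises in this way.

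\end{document}
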